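# Sharp Approximation Rates of Tensor Trains for Tensorized Besov Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali and Nouy proved approximation rates for tensor trains in the $b$-adic digits of a multivariate function. With dense cores, their rates lose a factor of up to two against splines, and no lower bounds are given. We determine the true rates. Consider an isotropic or anisotropic Besov ball with smoothness measured in $L^\tau$, error measured in $L^p$, and optimal spline rate $\sigma>(1/\tau-1/p)_+$. With $n$ nonzero parameters, the worst-case error has exact order $(n\log n)^{-\sigma}$. With dense cores it has exact order $n^{-\sigma+\kappa/2}$, where $\kappa=(1/\tau-\max\{1/p,1/2\})_+$. The second statement excludes a range of small smoothness when $\max\{\tau,2\}<p<\infty$. There we still improve the known rate, and we show that the formula can fail. For dominating mixed smoothness we obtain the same sharp exponents. All results hold for every local polynomial degree, including zero.

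## 1. Introduction

We ask how well a function on $\Omega=[0,1)^D$ with given Besov smoothness can be approximated by a tensor train (TT) in the $b$-adic digits of its arguments. The setting is that of Ali and Nouy [3].

### 1.1. Previous Work

Approximation classes of such TTs were introduced in [2] for $D=1$ and in [3] for general $D$. Complexity is measured either by the number of all entries of the cores (*dense* TTs) or by the number of nonzero entries (*sparse* TTs).

The direct theorems in [3, Section 5.3] are proved by encoding spline approximants. Where adaptive splines are needed, they give the spline rate for sparse TTs and half that rate for dense TTs. For anisotropic and mixed smoothness, the dense rates also lose a factor where linear spline approximation suffices. A further, arbitrarily small, loss occurs when the local polynomial degree is too low for the smoothness. These estimates underlie the statistical results of [21], and we know of no better ones for this tool.

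Several neighbouring problems have been studied. Networks with one mode per variable are treated in [6, 14], and ranks of tensorized smooth functions in [17]. The closest result in form is Temlyakov's theorem on bilinear approximation, see [8, (1.1)]. It says that bivariate periodic functions with mixed derivative of order $r>1$ bounded in $L^\tau$ have worst-case rank-$M$ error of order $M^{-2r+\kappa}$ in $L^p$, for $1\le\tau\le p\le\infty$ and with the same $\kappa$ as here.

That theorem concerns one separation of variables. A TT must have low rank at a growing number of separations simultaneously. This is the main difficulty for $p>2$. The entrywise TT estimates of [9] do not resolve it, since their constants grow rapidly with the order of the tensor.

### 1.2. Approximation and Smoothness Classes

Let $\Phi_n^{\mathcal F}$ and $\Phi_n^{\mathcal S}$ be the sets of dense and sparse TTs of complexity at most $n$, with base $b\ge2$ and local degree $m\ge0$ (Definition 3.1). Put $E(f,\Phi)_p=\inf_{\varphi\in\Phi}\|f-\varphi\|_p$. The approximation class $\mathcal F^\beta_q(L^p)$ has as its quasi-norm the $\ell^q$-norm, with weight $1/n$, of the sequence $n^\beta E(f,\Phi^{\mathcal F}_{n-1})_p$. The class $\mathcal S^\beta_q(L^p)$ is defined likewise.

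Throughout, $0<p,q,\tau\le\infty$, and $B$ is one of the following spaces (see Appendix A):

- the anisotropic space $AB_q^{\boldsymbol\alpha}(L^\tau)$, for which $\sigma:=(\sum_\nu1/\alpha_\nu)^{-1}$;
- the mixed space $MB_q^{\sigma}(L^\tau)$.

In the notation of [3], $\sigma$ is $s_{\rm A}/D$ or $s_{\rm M}$. The isotropic space $B^s_q(L^\tau)$ is the case $\boldsymbol\alpha=(s,\dots,s)$, with $\sigma=s/D$. We study
$$
E_n^{\mathcal F}(B)_p:=\sup_{\|f\|_B\le1}E(f,\Phi_n^{\mathcal F})_p,\qquad
E_n^{\mathcal S}(B)_p:=\sup_{\|f\|_B\le1}E(f,\Phi_n^{\mathcal S})_p,\qquad n\ge2 .
$$
Define
$$
\delta:=\Big(\frac1\tau-\frac1p\Big)_+,\qquad
\kappa:=\Big(\frac1\tau-\max\Big\{\frac1p,\frac12\Big\}\Big)_+,\qquad
\theta:=\begin{cases}\dfrac{\delta-\kappa}{1/2-1/p},&p>2,\\[1ex] 0,&p\le2.\end{cases}
$$
Then $0\le\theta\le1$ and
$$
\delta=\kappa+\theta(1/2-1/p).\tag{1.1}
$$
We always assume $\sigma>\delta$, so that $B$ lies strictly above the embedding line. Some statements require
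$$
\sigma>\delta+\theta/p.\tag{1.2}
$$
This is no further restriction unless $\max\{\tau,2\}<p<\infty$, and it always holds if $\sigma>1/\tau$.

Constants, including those hidden in $\lesssim$ and $\sim$, depend only on $D,b,m,p,q,\tau$ and the smoothness parameters.

### 1.3. Main Results and Outline

- **Dense cores** (Theorem 5.4(i)). For isotropic and anisotropic spaces satisfying (1.2),
$$E_n^{\mathcal F}(B)_p\sim n^{-\sigma+\kappa/2}.$$
- **Sparse cores** (Theorem 5.4(ii)). For isotropic and anisotropic spaces and all $\sigma>\delta$,
$$E_n^{\mathcal S}(B)_p\sim(n\log n)^{-\sigma}.$$
- **Mixed smoothness** (Theorem 5.5). Both statements hold up to powers of $\log n$. For dense cores with $2\le p\le\tau$, $p<\infty$ and $q\ge2$, we also find the exact power.
- **Small smoothness** (Theorem 5.6). If (1.2) fails, dense cores achieve the exponent $\sigma/2+p(\sigma-\delta)/4>\sigma/2$, up to logarithms. We do not determine the exact exponent in this range.

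The table compares the exponents for dense cores. The loss factor $c\in[1,2)$ is that of [3]; it equals $1$ for isotropic spaces and exceeds $1$ for mixed spaces with $D\geq2$. The case $\tau<p=\infty$ is not covered in [3].

| Range | Exponent in [3] | Exact exponent under (1.2) |
|---|---|---|
| $p\le\tau$ | $\sigma/c$ | $\sigma$ |
| $2\le\tau<p$ | $\sigma/2$ | $\sigma$ |
| $\tau<2<p$ | $\sigma/2$ | $\sigma-\frac12(\frac1\tau-\frac12)$ |
| $\tau<p\le2$ | $\sigma/2$ | $\sigma-\frac12(\frac1\tau-\frac1p)$ |

**Outline.** Sections 2 and 3 set up tensorization and the approximation tool. Section 4 contains the central estimates, which concern finite tensors. Section 5 transfers them to Besov spaces and proves the lower bounds. Section 6 discusses consequences and open cases. The appendices supply the facts about Besov spaces that we need.

## 2. Tensorization

Let $I_b=\{0,\dots,b-1\}$. We call elements of $I_b^J$ *words* and elements of $\mathbb R^{I_b^J}$ *tensors*. For a tensor, $\|\cdot\|_p$ is the unnormalized entrywise $\ell^p$-(quasi-)norm.

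Expand $x\in\Omega$ as $x_\nu=\sum_{k\ge1}i_\nu^kb^{-k}$, excluding infinite tails of the digit $b-1$. As in [3], the digits are ordered by resolution:
$$
(a_1,a_2,\dots):=(i_1^1,\dots,i_D^1,i_1^2,\dots,i_D^2,\dots).
$$

Let $\mathbf l\in\mathbb N_0^D$ and $J=|\mathbf l|:=\sum_\nu l_\nu$. The *grid* $\mathbf l$ is the partition of $\Omega$ into $b^J$ half-open boxes with side lengths $b^{-l_\nu}$. Call $i_\nu^k$ *active* if $k\le l_\nu$. The active digits, in the above order, form a word $w_{\mathbf l}(x)\in I_b^J$ that identifies the box containing $x$. The other digits are those of the local coordinate
$$
y_{\mathbf l}(x):=(b^{l_\nu}x_\nu\bmod1)_{\nu=1}^D\in\Omega .
$$

The map $x\mapsto(w_{\mathbf l}(x),y_{\mathbf l}(x))$ is a bijection onto $I_b^J\times\Omega$. It carries Lebesgue measure to the product of the uniform probability measure and Lebesgue measure. Thus, once a grid is fixed, a function $g$ corresponds to a family of tensors $(g_y)_{y\in\Omega}$ through $g(x)=g_{y_{\mathbf l}(x)}(w_{\mathbf l}(x))$, and
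$$
\|g\|_p^p=b^{-J}\int_\Omega\|g_y\|_p^p\,dy\qquad(p<\infty).\tag{2.1}
$$

Finally, $Q_Lg$ denotes the step function on the grid $(L,\dots,L)$ that agrees with $g$ at the lower corner of each cube. We identify it with the tensor of its values in $\mathbb R^{I_b^{LD}}$.

## 3. Tensor Networks

### 3.1. Ranks and Sparsity

Let $c\in\mathbb R^{I_b^J}$. For $0\le\mu\le J$, let $r_\mu(c)$ be the dimension of the span of the slices $c(u,\cdot)$, $u\in I_b^\mu$. Then $r_\mu\le\min\{b^\mu,b^{J-\mu}\}$ and $r_{\mu+1}\le br_\mu$.

A TT representation of $c$ is a matrix product $c(w)=U_1(w_1)\cdots U_J(w_J)$. The $U_\mu$ are its *cores*, and the inner matrix sizes are its *bond dimensions*. The $\mu$-th bond dimension is at least $r_\mu(c)$, and some representation attains equality for all $\mu$ [22]. Set
$$
\rho(c):=\Big(\sum_{\mu=0}^Jr_\mu(c)^2\Big)^{1/2},
$$
and let $\operatorname{sp}(c)$ be the least number of nonzero core entries in a representation of $c$. For $J=0$, a nonzero scalar counts as one entry.

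Both $\rho$ and $\operatorname{sp}$ are subadditive. For $\rho$ this follows from Minkowski's inequality, and for $\operatorname{sp}$ from block-diagonal cores. Moreover,
$$
\rho(c)\lesssim b^{J/2},\qquad r_\mu(c)\le\#\operatorname{supp}c,\qquad \operatorname{sp}(c)\le \max\{J,1\}\,\#\operatorname{supp}c.\tag{3.1}
$$

### 3.2. The Approximation Tool

**Definition 3.1 (TT-Functions [3]).** Fix a basis $\phi_0,\dots,\phi_m$ of the polynomials $\mathbb P_m$ of degree at most $m$. A TT of level $L\ge0$ is a function
$$
\varphi(x)=U_1(a_1)\cdots U_{LD}(a_{LD})\prod_{\nu=1}^D\Big(\sum_{j=0}^mU_{LD+\nu}(j)\,\phi_j(b^Lx_\nu\bmod1)\Big).
$$
The set $\Phi_n^{\mathcal F}$ consists of $0$ and all functions with such a representation, of any level, whose cores have at most $n$ entries in total. The set $\Phi_n^{\mathcal S}$ is defined by counting only nonzero entries.

The sparse count in [3] omits the last core. This affects only constants: after unused bond indices are deleted, that core has at most $m+1$ times as many nonzero entries as its predecessor.

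A step function with value tensor $c\in\mathbb R^{I_b^{LD}}$ lies in
$$
\Phi_n^{\mathcal F}\ \text{ for } n\ge b\rho(c)^2+D(m+1),\qquad
\Phi_n^{\mathcal S}\ \text{ for } n\ge\operatorname{sp}(c)+D(m+1).\tag{3.2}
$$

For a function $g$ on $\Omega$, let $R_\mu(g)$ be the dimension of the span of the functions of $(a_{\mu+1},a_{\mu+2},\dots)$ obtained by fixing $a_1,\dots,a_\mu$.

**Lemma 3.2 (Ranks of Dense TTs).** Let $n\ge(m+1)^{2D}$ and $\varphi\in\Phi_n^{\mathcal F}$. Then $R_\mu(\varphi)\le\sqrt n$ for all $\mu$. For every grid and every $y\in\Omega$, all ranks of the tensor $\varphi_y$ are at most $\sqrt n$.

*Proof.* Take a representation of level $L$ with at most $n$ entries. For $1\le\mu\le LD$, the core $U_\mu$ has at least $bR_{\mu-1}R_\mu\ge R_\mu^2$ entries. For $\mu\ge LD$, the function $\varphi$ is a polynomial of coordinate degree at most $m$ on each box determined by $a_1,\dots,a_\mu$. Hence $R_\mu\le(m+1)^D$.

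Fixing $y$ fixes the inactive digits. Each unfolding of $\varphi_y$ is therefore a submatrix of an array whose rank is some $R_\mu(\varphi)$. ∎

## 4. Approximation of Tensors

In this section $N=b^J$, $\tau\le p$, and $\ell(t):=1+\ln t$ for $t\ge1$.

### 4.1. Dense Cores

We first construct subspaces that approximate the Euclidean ball in $\ell^\infty$, as in Kashin's theorem [15], and whose slices also span spaces of small dimension.

The proof uses three known ideas: restricted isometries from a union bound [7], the passage from restricted isometries to widths [16], and sketching one mode at a time [1, 11]. We sketch only $O(\ell(N/s))$ of the modes. This is what later avoids logarithms of $n$.

**Lemma 4.1 (Nested Kashin Subspaces).** Let $s\in\mathbb N$, $\lambda\ge1$ and $b^J\le se^{\lambda-1}$. There is a subspace $W\subset\mathbb R^{I_b^J}$ such that:

1. for each $0\le\mu\le J$, the slices $z(u,\cdot)$ with $z\in W$ and $u\in I_b^\mu$ span a space of dimension at most $257s\lambda^3$;
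2. $\min_{z\in W}\|c-z\|_\infty\le5s^{-1/2}\|c\|_2$ for every $c\in\mathbb R^{I_b^J}$.

*Proof.* Let $j_0$ be the largest integer with $b^{j_0}\le s$. If $J\le j_0$, take the whole space. Otherwise $J-j_0\le2\lambda$. Put $P=\lceil256s\lambda^3\rceil$ and $\eta=1/(4\lambda)$.

We construct linear maps $A_j:\mathbb R^{I_b^j}\to\mathbb R^P$ for $j_0\le j\le J$. Let $A_{j_0}$ be an isometric embedding, and set
$$
A_jz:=G_j\big(A_{j-1}z(a,\cdot)\big)_{a\in I_b},\qquad G_j\in\mathbb R^{P\times bP}.\tag{4.1}
$$

To choose $G_j$, let $z$ range over the $s$-sparse tensors, that is, those with at most $s$ nonzero entries. The argument of $G_j$ in (4.1) then lies in a union of at most $\binom{b^j}{s}\le e^{s\lambda}$ subspaces of dimension at most $s$.

Let $G_j$ have independent $\mathcal N(0,1/P)$ entries. On one such subspace, its singular values differ from $1$ by at most $\sqrt{s/P}+t$, except with probability $2e^{-Pt^2/2}$ [12, Theorem II.13]. Take $t=\eta/2$. Then $\sqrt{s/P}\le\eta/2$ and $Pt^2/2\ge2s\lambda$, so the total failure probability is at most $2e^{-s\lambda}<1$. Fix a matrix $G_j$ that changes norms on all these subspaces by a factor in $[1-\eta,1+\eta]$.

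Slices of an $s$-sparse tensor are $s$-sparse. By induction, $A_j$ therefore changes the norm of an $s$-sparse tensor by a factor between $(1-\eta)^{j-j_0}$ and $(1+\eta)^{j-j_0}$. In particular,
$$
\tfrac12\|z\|_2\le\|A_Jz\|_2\le2\|z\|_2\qquad\text{for all $s$-sparse }z.\tag{4.2}
$$

Let $W$ be the row space of $A_J$. By (4.1), fixing the first digit in a row of $A_j$ gives an element of the row space of $A_{j-1}$. Tensors of order at most $j_0$ form a space of dimension at most $s$. This proves the first claim.

Now let $z\in\ker A_J$. Split it as $z_0+z_1+\cdots$ into blocks of $s$ entries in order of decreasing modulus. For $i\ge1$ we have $\|z_i\|_2\le s^{-1/2}\|z_{i-1}\|_1$. By (4.2),
$$
\|z_0\|_2\le2\Big\|\sum_{i\ge1}A_Jz_i\Big\|_2\le4\sum_{i\ge1}\|z_i\|_2 .
$$
Hence $\|z\|_2\le5s^{-1/2}\|z\|_1$. The second claim follows from the duality formula
$$
\operatorname{dist}_\infty(c,W)=\max\{\langle c,z\rangle:\ z\in\ker A_J,\ \|z\|_1\le1\}.\qquad∎
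$$

A stopping-time decomposition gains a second factor $s^{-1/2}$ with almost no increase in rank.

**Lemma 4.2 (Uniform Approximation).** Let $s\in\mathbb N$ with $s^2\le N$, and put $\lambda=\ell(N/s^2)$. For every $c\in\mathbb R^{I_b^J}$ there is a tensor $\tilde c$ with
$$
\max_\mu r_\mu(\tilde c)\lesssim s\lambda^4,\qquad \|c-\tilde c\|_\infty\le5s^{-1}\|c\|_2 .
$$

*Proof.* Assume $\|c\|_2=1$, and let $\mu_0$ be the least integer with $b^{\mu_0}\ge s$. Call a word $u$ of length $|u|<J$ *open* if $|u|<\mu_0$ or $\|c(u,\cdot)\|_2^2>1/s$. Prefixes of open words are open, and there are at most $s$ open words of each length.

Call a word of length at most $J$ *terminal* if it is not open but all its proper prefixes are. Every word of length $J$ has exactly one terminal prefix.

A terminal word $u$ has length $j\ge\mu_0$, so $b^{J-j}\le N/s=se^{\lambda-1}$. For each such $j$, fix one subspace $W_j\subset\mathbb R^{I_b^{J-j}}$ from Lemma 4.1, with $W_J=\mathbb R$. Let $\tilde c(u,\cdot)$ be a best uniform approximation of $c(u,\cdot)$ from $W_j$. If $j=J$, there is no error. If $j<J$, then $\|c(u,\cdot)\|_2\le s^{-1/2}$, and the error is at most $5/s$.

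It remains to bound the ranks. If $\mu<\mu_0$ or $\mu>J-\mu_0$, then $r_\mu(\tilde c)<s$. Otherwise, a word $v$ of length $\mu$ is either open or has a terminal prefix of length $j\in[\mu_0,\mu]$. In the second case $\tilde c(v,\cdot)$ is a slice of an element of $W_j$. There are at most $J-2\mu_0+1\le2\lambda$ possible values of $j$. Thus $r_\mu(\tilde c)\le s+2\lambda\cdot257s\lambda^3$. ∎

**Proposition 4.3 (Dense Approximation of $\ell^\tau$-Balls).** For $c\in\mathbb R^{I_b^J}$ and real $R$ with $1\le R\le\sqrt N$, there is a tensor $\tilde c$ with
$$
\rho(\tilde c)\lesssim R\,\ell(N/R^2)^5,\qquad
\|c-\tilde c\|_p\lesssim\min\big\{R^{-\delta},\ R^{-\kappa}(N^{1/p}/R)^\theta\big\}\,\|c\|_\tau .
$$

*Proof.* Put $\lambda=\ell(N/R^2)$. It suffices to achieve ranks $O(R\lambda^4)$. Indeed, the indices $\mu$ with $\min\{b^\mu,b^{J-\mu}\}\le R$ contribute $O(R^2)$ to $\rho^2$, and there are at most $2\lambda$ other indices.

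Assume $\|c\|_\tau=1$. For $M>0$, let $c^M$ retain the $\lfloor M\rfloor$ entries of largest modulus. The discarded entries have modulus at most $M^{-1/\tau}$, so
$$
\|c-c^M\|_t\le M^{1/t-1/\tau}\qquad(t\ge\tau).
$$
Taking $\tilde c=c^R$ gives the first bound in the minimum. If $\theta=0$, the two bounds coincide by (1.1). For the second bound, two cases remain. In both we use Lemma 4.2 with $s=\lfloor R\rfloor$, together with $\|\cdot\|_p\le N^{1/p}\|\cdot\|_\infty$.

If $\tau\le2<p$, then $\theta=1$ and $\|c-c^R\|_2\le R^{-\kappa}$. Approximate $c-c^R$ by Lemma 4.2 and add $c^R$.

If $2<\tau<p$, then $\kappa=0$. Define $M$ by $M^{1/p-1/2}=N^{1/p}/R$, and apply Lemma 4.2 to $c^M$. Since $\|c^M\|_2\le M^{1/2-1/\tau}$, the total error is at most a constant times
$$
M^{-\delta}+M^{1/p-1/2}M^{1/2-1/\tau}=2M^{-\delta}=2(N^{1/p}/R)^\theta.\qquad∎
$$

### 4.2. Sparse Cores

For sparse cores we save a factor $J$ by storing every short pattern only once. This device goes back to Lupanov [18]. Yarotsky [25] used a similar one to save a logarithm with ReLU networks, and Siegel [23] treats Besov balls by encoding sparse quantized coefficients in such networks.

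**Lemma 4.4 (Indicator Tensors).** Let $J\ge1$ and $1\le M\le N$. If $A\subset I_b^J$ has at most $M$ elements, then
$$
\operatorname{sp}(\mathbf 1_A)\lesssim M\,\ell(N/M)^2/J .
$$

*Proof.* Put $\lambda=\ell(N/M)$. If $\lambda>J/6$, use (3.1). Otherwise $M=Ne^{1-\lambda}\ge N^{2/3}$, because $e\le b^2$.

Let $t=\lfloor J/(6\lambda)\rfloor\ge1$, and let $h\ge1$ be the least integer with $b^h>tN/M$. The number of subsets of $I_b^h$ with at most $t$ elements is at most
$$
(eb^h/t)^t\le(be^\lambda)^t\le b^{3\lambda t}\le N^{1/2}.\tag{4.3}
$$
Counting singletons shows that $h\le J/2$.

For each $u\in I_b^{J-h}$, split $A_u=\{v\in I_b^h:uv\in A\}$ into $\lceil\#A_u/t\rceil$ disjoint nonempty *pieces* with at most $t$ elements. The total number of pieces is at most $N/b^h+M/t\le2M/t$.

We build a directed graph with layers $0,\dots,J$ and edges labelled by digits. For $\mu<J-h$, the vertices in layer $\mu$ are the words of length $\mu$. For $\mu\ge J-h$, they are the nonempty subsets of $I_b^{J-\mu}$ with at most $t$ elements. The first and last layers have one vertex each. The edges with label $a$ lead:

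- from a word $u$ with $|u|<J-h-1$ to $ua$;
- from a word $u$ with $|u|=J-h-1$ to each piece of $A_{ua}$;
- from a set $S$ to $\{v:av\in S\}$, if this set is nonempty.

A word $w\in I_b^J$ labels exactly one path through all layers if $w\in A$, and none otherwise. So the adjacency matrices of the edges with label $a$ between consecutive layers form a TT representation of $\mathbf 1_A$. By (4.3), the number of edges is at most
$$
3M/t+bJN^{1/2}\lesssim M\lambda/J .\qquad∎
$$

**Proposition 4.5 (Sparse Approximation of $\ell^\tau$-Balls).** Let $J\ge1$ and $c\in\mathbb R^{I_b^J}$.

(i) For $1\le M\le N$, there is $\tilde c$ with $\operatorname{sp}(\tilde c)\lesssim M\ell(N/M)^2/J$ and $\|c-\tilde c\|_p\lesssim M^{-\delta}\|c\|_\tau$.

(ii) For $k\in\mathbb N_0$, there is $\tilde c$ with $\operatorname{sp}(\tilde c)\lesssim(k+1)N/J$ and $\|c-\tilde c\|_p\lesssim2^{-k}N^{-\delta}\|c\|_\tau$.

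*Proof.* Treating positive and negative parts separately, assume $c\ge0$ and $\|c\|_\tau=1$. Binary expansion gives $c=\sum_{i\ge0}2^{-i}\mathbf 1_{A_i}$. The partial sum $c_I$ over $i\le I$ satisfies $0\le c-c_I\le\min\{c,2^{-I}\}$.

If $\tau=\infty$, take $\tilde c=0$ in (i) and $\tilde c=c_k$ in (ii). Now let $\tau<\infty$. Then $\#A_i\le\min\{N,2^{i\tau}\}$.

For (i), take $I=\lfloor\tau^{-1}\log_2M\rfloor$. The error is at most $2^{-I(1-\tau/p)}\lesssim M^{-\delta}$. By Lemma 4.4,
$$
\operatorname{sp}(c_I)\lesssim J^{-1}\sum_{i\le I}2^{i\tau}\ell(N2^{-i\tau})^2\lesssim M\ell(N/M)^2/J .
$$

For (ii), take $M=N$ and retain $k$ further terms. Each costs $O(N/J)$, and the error is at most $2^{-I-k}N^{1/p}\lesssim2^{-k}N^{-\delta}$. ∎

## 5. Embeddings of Smoothness Classes

### 5.1. Spline Systems

Let $\bar m=\lfloor\max_\nu\alpha_\nu\rfloor$ in the anisotropic case and $\bar m=\lfloor\sigma\rfloor$ in the mixed case. This auxiliary degree is unrelated to $m$. Let $\mathcal V_{\mathbf l}$ be the space of piecewise polynomials of coordinate degree at most $\bar m$ on the grid $\mathbf l$.

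Each $g\in\mathcal V_{\mathbf l}$ has a unique expansion
$$
g(x)=\sum_{\gamma\in\{0,\dots,\bar m\}^D}c_\gamma(w_{\mathbf l}(x))\,y_{\mathbf l}(x)^\gamma
$$
with *coefficient tensors* $c_\gamma$. By equivalence of quasi-norms on polynomials,
$$
\|g\|_t\sim b^{-|\mathbf l|/t}\max_\gamma\|c_\gamma\|_t\qquad(t=\tau,p).\tag{5.1}
$$
In particular, $\|g\|_p\lesssim b^{\delta|\mathbf l|}\|g\|_\tau$.

In the anisotropic case we use one nested sequence of grids. Set $\mathbf l(0)=0$, and obtain $\mathbf l(J+1)$ from $\mathbf l(J)$ by adding $1$ to a coordinate for which $\alpha_\nu l_\nu(J)$ is least. The numbers $\alpha_\nu l_\nu(J)$ then differ by at most $\max_\nu\alpha_\nu$, and their mean with weights $\sigma/\alpha_\nu$ is $\sigma J$. Hence
$$
|\mathbf l(J)|=J,\qquad b^{\alpha_\nu l_\nu(J)}\sim b^{\sigma J}.\tag{5.2}
$$

The following decompositions are of classical type. Appendix B proves them in the form needed here.

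**Lemma 5.1 (Multilevel Decompositions).** Let $\|f\|_B\le1$.

(i) In the anisotropic case there are $P_J\in\mathcal V_{\mathbf l(J)}$ with $\|(b^{\sigma J}\|f-P_J\|_\tau)_{J\ge1}\|_{\ell^q}\lesssim1$. Consequently $f=\sum_{J\ge1}f_J$, with $f_J\in\mathcal V_{\mathbf l(J)}$ and $\|f_J\|_\tau\lesssim b^{-\sigma J}$.

(ii) In the mixed case $f=\sum_{\mathbf l}f_{\mathbf l}$, with $f_{\mathbf l}\in\mathcal V_{\mathbf l}$ and $\|f_{\mathbf l}\|_\tau\lesssim(1+|\mathbf l|)^{(D+1)/\tau}b^{-\sigma|\mathbf l|}$.

(iii) If $1<\tau<\infty$, the decomposition in (ii) can be chosen so that, for $K\ge1$,
$$
\Big\|f-\sum_{|\mathbf l|\le K}f_{\mathbf l}\Big\|_\tau\lesssim b^{-\sigma K}K^{(D-1)(1/\min\{\tau,2\}-1/q)_+}.
$$

The series converge in $L^\tau$. They also converge in $L^p$, by (5.1) and $\sigma>\delta$.

### 5.2. Encoding Splines

The shape of a grid affects the encoding cost only through a constant.

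**Lemma 5.2 (One Grid).** Let $g\in\mathcal V_{\mathbf l}$ have coefficient tensors $c_\gamma$, and let $L\ge\max\{1,|\mathbf l|\}$. Then
$$
\|g-Q_Lg\|_p\lesssim b^{|\mathbf l|-L}\|g\|_p,
$$
$$
\rho(Q_Lg)\lesssim L+\max_\gamma\rho(c_\gamma),\qquad
\operatorname{sp}(Q_Lg)\lesssim L+\max_\gamma\operatorname{sp}(c_\gamma).
$$

*Proof.* The operator $Q_L$ replaces the local coordinate $y_\nu$ by
$$
\hat y_\nu=\sum_{l_\nu<k\le L}i_\nu^kb^{l_\nu-k}.
$$
This changes it by at most $b^{l_\nu-L}$, so the error bound follows from (5.1).

By subadditivity, it remains to encode one term $c_\gamma(w)\hat y^\gamma$. Take a representation of $c_\gamma$ that is optimal for the measure in question, and delete unused bond indices. Each bond dimension is then at most the number of nonzero entries in the core to its left.

Insert an identity core at each inactive digit. A coordinate with maximal $l_\nu$ is active at every resolution up to $\max_\nu l_\nu$. Hence at most $D-1$ inactive digits lie between consecutive active digits. The identity cores before the first and after the last active digit are $1\times1$. So the sum of squared bond dimensions, and the number of nonzero entries, increase by at most a constant factor plus $O(L)$.

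At any cut of the digit sequence, each $\hat y_\nu$ is a function of the left digits plus a function of the right digits. By the binomial theorem, $\hat y^\gamma$ has all ranks at most $(\bar m+1)^D$. A pointwise product is represented by Kronecker products of the core matrices, so multiplying by $\hat y^\gamma$ costs another constant factor. ∎

For a hyperbolic cross, the dense complexity is bounded by the order of its dimension, apart from a term linear in the level.

**Lemma 5.3 (Hyperbolic Crosses).** If $g\in\sum_{|\mathbf l|\le K}\mathcal V_{\mathbf l}$ and $1\le K\le L$, then
$$
\rho(Q_Lg)^2\lesssim K^{D-1}b^K+L .
$$

*Proof.* Since $r_{\mu+1}\le br_\mu$, it suffices to bound $\sum_{k\le L}R_{kD}(g)^2$. The number $R_{kD}(g)$ is the rank of the kernel
$$
(i,z)\mapsto g(b^{-k}(i+z)),\qquad i\in\{0,\dots,b^k-1\}^D,\quad z\in\Omega.
$$
For $k\ge K$ it is at most $(\bar m+1)^D$.

Fix $k<K$ and write $g=\sum_{|\mathbf l|\le K} g_{\mathbf l}$ with $g_{\mathbf l}\in\mathcal V_{\mathbf l}$. Put $\mathbf a=(\min\{l_\nu,k\})_\nu$ and $\mathbf e=\mathbf l-\mathbf a$. The kernel of $g_{\mathbf l}$ belongs to $X_{\mathbf a}\otimes\mathcal V_{\mathbf e}$, where
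$$
X_{\mathbf a}=\{i\mapsto v(b^{-k}i):v\in\mathcal V_{\mathbf a}\}.
$$
This can be checked one coordinate at a time. If $l_\nu\le k$, use Taylor's formula at $b^{-k}i_\nu$. If $l_\nu>k$, the corresponding factor of $X_{\mathbf a}$ contains all functions of $i_\nu$. The two spaces have dimensions $O(b^{|\mathbf a|})$ and $O(b^{|\mathbf e|})$.

Group the terms according to $S=\{\nu:l_\nu>k\}$, and let $d=\#S$. There are at most $2^D$ groups.

- If $d=0$, the group has rank $O(1)$.
- If $d=D$, its rank is $O(\min\{b^{kD},K^{D-1}b^{K-kD}\})$. The squares of these bounds sum over $k$ to $O(K^{D-1}b^K)$, as two geometric series.
- If $0<d<D$, then $\mathbf a$ is fixed on $S$ and $\mathbf e$ vanishes outside $S$. Let $T>0$. Counting left factors, the terms with $b^{|\mathbf a|}\le T$ have total rank $O(K^{D-d-1}T)$. The other terms have $b^{|\mathbf e|}\le b^K/T$. Counting right factors, their total rank is $O(K^{d-1}b^K/T)$. Balancing the two bounds gives squared rank $O(K^{D-2}b^K)$.

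Summing over $k<K$ completes the proof. ∎

### 5.3. Rates and Direct Embeddings

The following theorems hold for all $b\ge2$, $m\ge0$ and $D\ge1$, under the standing assumption $\sigma>\delta$. We prove the upper bounds here and the lower bounds in Section 5.4.

**Theorem 5.4 (Isotropic and Anisotropic Smoothness).** Let $B=AB_q^{\boldsymbol\alpha}(L^\tau)$.

(i) If (1.2) holds, then $E_n^{\mathcal F}(B)_p\sim n^{-\sigma+\kappa/2}$.

(ii) In all cases, $E_n^{\mathcal S}(B)_p\sim(n\log n)^{-\sigma}$.

**Theorem 5.5 (Mixed Smoothness).** Let $B=MB_q^\sigma(L^\tau)$. There is a constant $C$ such that the following hold.

(i) If (1.2) holds, then $n^{-\sigma+\kappa/2}\lesssim E_n^{\mathcal F}(B)_p\lesssim n^{-\sigma+\kappa/2}(\log n)^C$.

(ii) In all cases, $(n\log n)^{-\sigma}\lesssim E_n^{\mathcal S}(B)_p\lesssim n^{-\sigma}(\log n)^C$.

(iii) If $1<p<\infty$ and $\tau\ge p$, then
$$
E_n^{\mathcal F}(B)_p\lesssim n^{-\sigma}(\log n)^{(D-1)\left(\sigma+(1/\min\{p,2\}-1/q)_+\right)} .
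$$
If also $p,q\ge2$, the reverse inequality holds.

**Theorem 5.6 (Small Smoothness).** Let $B$ be of either type, and suppose that (1.2) fails. Then, for some constant $C$,
$$
n^{-\min\{\sigma-\kappa/2,\ p(2\sigma-\delta)/4\}}\lesssim E_n^{\mathcal F}(B)_p\lesssim n^{-\sigma/2-p(\sigma-\delta)/4}(\log n)^C .
$$

*Proof of the upper bounds.* If $\tau>p$, we may replace $\tau$ by $p$. So assume $\tau\le p$ and $\|f\|_B\le1$. We distribute the budget over the levels as in Maiorov's discretization method [19].

**Step 1: the approximant.** First let $B$ be anisotropic. Fix an integer $A\ge\sigma/(\sigma-\delta)$. For $K\in\mathbb N$, put $L=\lceil(A+\sigma)K\rceil$.

For $J\le AK$, replace each coefficient tensor $c$ of $f_J$ by a tensor $\tilde c$ specified below, and call the resulting spline $g_J$. If $\|c-\tilde c\|_p\le\eta_J\|c\|_\tau$ for each of them, then (5.1) gives
$$
\|f_J-g_J\|_p\lesssim\eta_J\,b^{-(\sigma-\delta)J}.\tag{5.3}
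$$
We will always have $\eta_J\lesssim1$, and hence $\|g_J\|_p\lesssim1$. Set
$$
\varphi=\sum_{J\le AK}Q_Lg_J .
$$
The omitted levels contribute $O(b^{-(\sigma-\delta)AK})$ to the error. By Lemma 5.2, sampling contributes $O(b^{AK-L})$. With $\bar p=\min\{p,1\}$, we obtain
$$
\|f-\varphi\|_p\lesssim b^{-\sigma K}+\Big(\sum_{J\le AK}\|f_J-g_J\|_p^{\bar p}\Big)^{1/\bar p}.\tag{5.4}
$$

**Step 2: Theorem 5.4(i).** By (1.2), we can choose $0<\varepsilon\le1/(2A)$ such that
$$
\zeta:=\sigma-\delta-\theta/p-\varepsilon(\kappa+\theta)>0 .
$$
For $J\le K$, take $g_J=f_J$. For $J=K+k>K$, use Proposition 4.3 with $R=b^{K/2-\varepsilon k}\ge1$. By (5.3) and (1.1),
$$
\|f_J-g_J\|_p\lesssim b^{-(\sigma-\delta-\theta/p)J}R^{-\kappa-\theta}=b^{-(\sigma-\kappa/2)K}\,b^{-\zeta k}.
$$
So (5.4) gives $\|f-\varphi\|_p\lesssim b^{-(\sigma-\kappa/2)K}$. By (3.1) and Lemma 5.2,
$$
\rho(\varphi)\lesssim K^2+\sum_{J\le K}b^{J/2}+\sum_{k\ge1}b^{K/2-\varepsilon k}(1+k)^5\lesssim b^{K/2}.
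$$
By (3.2), the dense complexity of $\varphi$ is at most $C'b^K$ for a constant $C'$. For large $n$, take the largest $K$ with $C'b^K\le n$. For bounded $n$, take $\varphi=0$.

**Step 3: Theorem 5.4(ii).** Choose $0<\varepsilon\le1/A$ with $\varepsilon\delta<\sigma-\delta$. For $J\le K$, use Proposition 4.5(ii) with $k=\lceil(\sigma+1)(K-J)\log_2b\rceil$. For $J>K$, use Proposition 4.5(i) with $M=b^{K-\varepsilon(J-K)}$. By (5.3),
$$
\|f_J-g_J\|_p\lesssim b^{-\sigma K}\cdot\begin{cases}b^{-(K-J)},&J\le K,\\ b^{-(\sigma-\delta-\varepsilon\delta)(J-K)},&J>K.\end{cases}
$$
Hence $\|f-\varphi\|_p\lesssim b^{-\sigma K}$. Moreover,
$$
\operatorname{sp}(\varphi)\lesssim K^2+\sum_{J=1}^K(K-J+1)\frac{b^J}{J}+\sum_{k\ge1}\frac{b^{K-\varepsilon k}(1+k)^2}{K}\lesssim\frac{b^K}{K},
$$
where the first sum is estimated using $K/J\le K-J+1$. A budget of $n$ nonzero entries therefore allows $b^K\sim n\log n$.

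**Step 4: Theorem 5.5(i), (ii) and Theorem 5.6.** Use the construction of Step 1. In the mixed case, apply it to the $O(K^D)$ terms $f_{\mathbf l}$ with $J=|\mathbf l|\le AK$. Estimates (5.3) and (5.4) then hold up to powers of $K$. Keep all terms with $J\le K$ unchanged.

For sparse cores, use Proposition 4.5(i) with $M=b^K$ on the other terms. Up to powers of $K$, the complexity is $b^K$ and the error is $b^{-\sigma K}$.

For dense cores, use Proposition 4.3 with $R=b^{K/2}$. Up to powers of $K$, the complexity is $R^2$ and the error is at most
$$
R^{-2\sigma}+\sup_{N\ge R^2}N^{-(\sigma-\delta)}\min\{R^{-\delta},R^{-\kappa}(N^{1/p}/R)^\theta\}.
$$
Under (1.2), the second term of the minimum bounds the supremum by $R^{-2\sigma+\kappa}$.

If (1.2) fails, the two terms of the minimum agree at $N_*=R^{1+p/2}$. The expression under the supremum is nondecreasing for $N\le N_*$ and decreasing for $N\ge N_*$. Its maximum is $R^{-\sigma-p(\sigma-\delta)/2}$. This dominates $R^{-2\sigma}$, since the value at $N=R^2$ is $R^{-2\sigma+\kappa}$. The stated bounds follow.

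**Step 5: Theorem 5.5(iii).** Here $\tau=p$. Take
$$
\varphi=Q_L\sum_{|\mathbf l|\le K}f_{\mathbf l},\qquad L=\lceil(\sigma+2)K\rceil .
$$
By Lemma 5.2, the sampling error is $O(K^Db^{K-L})=O(b^{-\sigma K})$. By Lemma 5.3, a budget $n$ allows $b^K\sim n(\log n)^{1-D}$. Lemma 5.1(iii) gives the claim. ∎

**Corollary 5.7 (Embeddings).** Let $B=AB_q^{\boldsymbol\alpha}(L^\tau)$ and $\beta>0$.

(i) Under (1.2), $B\hookrightarrow\mathcal F^\beta_\infty(L^p)$ if and only if $\beta\le\sigma-\kappa/2$.

(ii) $B\hookrightarrow\mathcal S^\beta_\infty(L^p)$ if and only if $\beta\le\sigma$. Moreover, $B\hookrightarrow\mathcal S^\sigma_{\bar q}(L^p)$ for every $\bar q>1/\sigma$.

(iii) $AB_q^{\boldsymbol\alpha}(L^p)\hookrightarrow\mathcal F^\sigma_q(L^p)$.

*Proof.* Parts (i) and (ii) follow from Theorem 5.4. For (iii), take $P_J$ from Lemma 5.1(i) and $L=\lceil(\sigma+2)J\rceil$. By Lemma 5.2, $Q_LP_J$ has dense complexity $O(b^J)$ and lies within $O(b^{-(\sigma+1)J})$ of $P_J$. Hence the sequence $b^{\sigma J}\|f-Q_LP_J\|_p$ has bounded $\ell^q$-norm. ∎

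### 5.4. Lower Bounds

For $\psi\in C_c^\infty((0,1)^D)$, a grid $\mathbf l$ and a tensor $c$ of order $|\mathbf l|$, put
$$
F_{\mathbf l,c}(x):=c(w_{\mathbf l}(x))\,\psi(y_{\mathbf l}(x)).
$$
The next lemma is proved in Appendix B. Its constants may depend on $\psi$.

**Lemma 5.8 (Test Functions).** Let $|\mathbf l|=J$ and $N=b^J$, with $\mathbf l=\mathbf l(J)$ in the anisotropic case. Then
$$
\|F_{\mathbf l,c}\|_B\lesssim N^{\sigma-1/\tau}\|c\|_\tau .
$$
In the mixed case with $\tau,q\ge1$, let $\Lambda\subset\{\mathbf l:|\mathbf l|=J\}$ and $\|c_{\mathbf l}\|_\infty\le1$ for $\mathbf l\in\Lambda$. Then
$$
\Big\|\sum_{\mathbf l\in\Lambda}F_{\mathbf l,c_{\mathbf l}}\Big\|_B\lesssim N^\sigma(\#\Lambda)^{1/q}.
$$

We also use Warren's theorem [24], in the version allowing zero signs [4]. If $N\ge v$, then $N$ real polynomials of degree at most $d$ in $v$ variables take at most
$$
(8edN/v)^v\tag{5.5}
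$$
sign patterns in $\{-1,0,1\}^N$. Its use for low-rank matrices and for lower bounds in approximation follows [5, 20].

*Proof of the lower bounds in Theorems 5.4–5.6.* By monotonicity we may assume that $n$ is large. In Steps 1–3, take $\psi=1$ on $Y=[1/4,3/4]^D$ and a grid as in Lemma 5.8. Then $(F_{\mathbf l,c})_y=c$ for $y\in Y$. When $J$ is even, we view tensors as $M\times M$ matrices, with $M=b^{J/2}$, by cutting words in the middle.

**Step 1: a counting principle.** Let $\Phi$ be $\Phi_n^{\mathcal F}$ or $\Phi_n^{\mathcal S}$, and let $N\ge16$. Suppose that for each $y\in Y$ the tensors $\varphi_y$, $\varphi\in\Phi$, have at most $e^{N/16}$ sign patterns. We claim that
$$
\sup_{\|f\|_B\le1}E(f,\Phi)_p\gtrsim N^{-\sigma}.\tag{5.6}
$$

Say that $c\in\{\pm1\}^{I_b^J}$ is *matched at* $y$ if some $\varphi\in\Phi$ satisfies $c(w)\varphi_y(w)>0$ for more than $3N/4$ words $w$. The set of such $y$ is measurable, because it suffices to consider cores with rational entries.

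By Hoeffding's inequality, a uniformly random $c$ is matched at a given $y$ with probability at most $e^{N/16}e^{-N/8}<1/2$. Hence some $c$ is matched on at most half of $Y$. For this $c$ and every $\varphi\in\Phi$, we have $|F_{\mathbf l,c}-\varphi|\ge1$ on a set of measure at least $|Y|/8$. Since $\|F_{\mathbf l,c}\|_B\lesssim N^\sigma$, this proves (5.6).

**Step 2: counting TTs.** First consider dense cores, with $J$ even. By Lemma 3.2, the matrix $\varphi_y$ has rank at most $R=\lfloor\sqrt n\rfloor$. The entries of such matrices are quadratic polynomials in $2MR$ variables. If $M/R$ exceeds a large absolute constant, (5.5) gives at most
$$
(8eM/R)^{2MR}\le e^{M^2/16}
$$
sign patterns. So we can take $N\sim n$ in (5.6), and
$$
E_n^{\mathcal F}(B)_p\gtrsim n^{-\sigma}.\tag{5.7}
$$

Now consider sparse cores. A nonzero TT with at most $n$ nonzero entries has at most $n$ cores. After unused indices are deleted, its bond dimensions are at most $n$. Thus there are at most $n((b+m)n^3+1)^n$ choices for the level and the positions of the nonzero entries.

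For each choice and each fixed $y$, the entries of $\varphi_y$ are polynomials of degree at most $n$ in at most $n$ variables. For $N\ge n$, (5.5) bounds the total number of sign patterns by
$$
n\big((b+m)n^3+1\big)^n(8eN)^n\le e^{C_1n\ln N}.
$$
Let $N$ be the least power of $b$ above $32C_1n\ln n$. For large $n$ we have $N\le n^2$, so the count is at most $e^{N/16}$. Thus $E_n^{\mathcal S}(B)_p\gtrsim(n\log n)^{-\sigma}$.

**Step 3: the identity matrix.** Let $\tau<p<\infty$, let $J$ be even, and take for $c$ the $M\times M$ identity matrix $I$. Suppose that $\|I-Z\|_p\gtrsim M^{1/p}$ for every matrix $Z$ of rank at most $\sqrt n$. Then (2.1), Lemma 3.2 and Lemma 5.8 give
$$
E_n^{\mathcal F}(B)_p\gtrsim\frac{N^{-1/p}M^{1/p}}{N^{\sigma-1/\tau}M^{1/\tau}}=M^{-(2\sigma-\delta)}.\tag{5.8}
$$

Let $p\le2$, and let $d_i\le1$ be the Euclidean distance from the $i$-th unit vector to the row space of $Z$. Then
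$$
\|I-Z\|_p^p\ge\sum_id_i^p\ge\sum_id_i^2=M-\operatorname{rank}Z .
$$
So (5.8) applies when $M$ is the least power of $b$ above $2\sqrt n$. Since $\kappa=\delta$ here, we obtain $E_n^{\mathcal F}(B)_p\gtrsim n^{-\sigma+\kappa/2}$.

For $\tau<2<p\le\infty$, the same bound follows from the case $p=2$, because $\|\cdot\|_{L^p}\ge\|\cdot\|_{L^2}$. In all other cases $\kappa=0$, and it is (5.7).

For Theorem 5.6, let $2<p<\infty$ and suppose that $\|I-Z\|_p\le M^{1/p}/2$. Hölder's inequality gives $\operatorname{tr}Z\ge M/2$, and therefore
$$
\frac M2\le\operatorname{tr}Z\le n^{1/4}\|Z\|_2\le n^{1/4}M^{1-2/p}\|Z\|_p\le\frac32n^{1/4}M^{1-1/p}.
$$
This is impossible if $M>3^pn^{p/4}$. So (5.8) applies with $M\sim n^{p/4}$, giving $E_n^{\mathcal F}(B)_p\gtrsim n^{-p(2\sigma-\delta)/4}$.

**Step 4: the logarithm in Theorem 5.5(iii).** Here $\tau,q\ge2$, and it suffices to bound the $L^2$-error from below.

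Choose a function $h_0$ on $[0,1)$ that is constant on each interval $[j/b,(j+1)/b)$, with $\int h_0=0$ and $\|h_0\|_2=1$. Choose $\psi_0\in C_c^\infty(0,1)$ with $\int\psi_0=0$ and $\int\psi_0h_0=1$. Put $h=h_0^{\otimes D}$ and $\psi=\psi_0^{\otimes D}$.

Let $\mathcal R_H$ be the set of all boxes of all grids $\mathbf e$ with $|\mathbf e|=H$. For $P\in\mathcal R_H$, let $h_P$ and $\psi_P$ be the affinely rescaled copies of $h$ and $\psi$ on $P$, extended by zero. Then
$$
\langle h_P,h_{P'}\rangle=\langle\psi_P,h_{P'}\rangle=b^{-H}\mathbf 1_{P=P'}.\tag{5.9}
$$
This is clear for boxes of the same grid. For different grids, $P$ is finer than $P'$ in some coordinate. In that coordinate the first function has mean zero, while $h_{P'}$ is constant on the side of $P$.

Now let $M$ be a power of two in $[2\sqrt n,4\sqrt n)$. Choose $k$ and $H$ minimal with $b^{kD}\ge M$ and $\#\mathcal R_H\ge M$. With $J=kD+H$, we have $H\sim\log n$ and $b^JH^{D-1}\sim n$.

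Let $X$ be a Hadamard matrix of order $M$, padded with zeros so that its rows are indexed by $i\in\{0,\dots,b^k-1\}^D$ and its columns by $\mathcal R_H$. Define
$$
f(b^{-k}(i+z))=\sum_{P\in\mathcal R_H}X_{iP}\,\psi_P(z),\qquad z\in\Omega .
$$
Lemma 5.8, applied to the grids $\mathbf e+(k,\dots,k)$, gives $\|f\|_B\lesssim b^{\sigma J}H^{(D-1)/q}$.

Let $\varphi\in\Phi_n^{\mathcal F}$. The matrix $Z_{iP}=b^H\langle\varphi(b^{-k}(i+\cdot)),h_P\rangle$ has rank at most $R_{kD}(\varphi)\le\sqrt n$. The matrix $X$ has $M$ singular values equal to $\sqrt M$. By (5.9), Bessel's inequality and the Eckart–Young theorem,
$$
\|f-\varphi\|_2^2\ge b^{-J}\|X-Z\|_2^2\ge b^{-J}M(M-\sqrt n)\gtrsim H^{D-1}.
$$
Taking square roots and dividing by $\|f\|_B$ gives
$$
E_n^{\mathcal F}(B)_2\gtrsim n^{-\sigma}(\log n)^{(D-1)(\sigma+1/2-1/q)}.\qquad∎
$$

## 6. Concluding Remarks

**What sparsity gains.** Under (1.2), sparse cores improve the worst-case exponent exactly when $\tau<\min\{p,2\}$, and then by $\kappa/2$. In the remaining isotropic and anisotropic cases they gain only the factor $(\log n)^{-\sigma}$. This gain comes from the positions of the nonzero entries, which the complexity measure does not count.

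**The local degree.** All our approximants are step functions, while the lower bounds hold for every $m$. Raising $m$ or changing $b$ therefore affects only the constants in Theorem 5.4. We have not tracked how the constants depend on $D$.

**Small smoothness.** Condition (1.2) cannot simply be dropped. Let $\tau=2$, $2<p<4$ and $1/2-1/p<\sigma<1/4$. Then $\kappa=0$ and $p(2\sigma-\delta)/4<\sigma$, so Theorem 5.6 rules out the exponent $\sigma-\kappa/2$. The exact dense exponent for $\delta<\sigma<\delta+\theta/p$ remains open.

**Logarithms for mixed smoothness.** The powers of $\log n$ in Theorem 5.5(i) and (ii) are not optimized. In particular, part (ii) removes the dependence of the exponent on $m$ and proves it sharp, but it does not improve the logarithmic factor stated in [3] for large $m$.

## Appendix A. Review of Smoothness Classes

Let $\Delta_{h,\nu}$ be the forward difference of order $\bar m+1$ with step $h$ in the variable $x_\nu$. Norms of differences are taken over the points for which all arguments lie in the domain. For $\mathbf k\in\mathbb N_0^D$, set
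$$
\omega_{\mathbf k}(f):=\sup\Big\{\Big\|\prod_{\nu:\,k_\nu>0}\Delta_{h_\nu,\nu}f\Big\|_\tau:\ 0<h_\nu\le b^{1-k_\nu}\Big\},
$$
so that $\omega_0(f)=\|f\|_\tau$. With $\mathbf u_\nu$ the $\nu$-th unit vector, define
$$
\|f\|_{AB_q^{\boldsymbol\alpha}(L^\tau)}:=\sum_{\nu=1}^D\big\|(b^{\alpha_\nu k}\omega_{k\mathbf u_\nu}(f))_{k\ge0}\big\|_{\ell^q},\qquad
\|f\|_{MB_q^\sigma(L^\tau)}:=\big\|(b^{\sigma|\mathbf k|}\omega_{\mathbf k}(f))_{\mathbf k}\big\|_{\ell^q}.
$$
By the monotonicity and doubling properties of moduli of smoothness, these are equivalent to the integral quasi-norms used in [3].

We need Whitney's inequality in its averaged form [13, Chapters 6 and 12]. For a bounded interval $I$ and $0<\tau<\infty$,
$$
\inf_{P\in\mathbb P_{\bar m}}\|g-P\|_{L^\tau(I)}^\tau\lesssim\frac1{|I|}\int_0^{|I|}\|\Delta_hg\|_{L^\tau(I)}^\tau\,dh,\tag{A.1}
$$
where $\Delta_h$ is the univariate difference of order $\bar m+1$ on $I$. For $\tau=\infty$ the error is bounded by a constant times $\sup_h\|\Delta_hg\|_{L^\infty(I)}$.

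## Appendix B. Proofs

*Proof of Lemma 5.1.* For $\xi\in(0,1)$, define a linear projector $T^\xi$ onto $\mathbb P_{\bar m}$ on $[0,1)$ as follows.

- If $\tau\ge1$, it is the orthogonal projector and does not depend on $\xi$.
- If $\tau<1$, it is Lagrange interpolation at the points $(j+\xi)/(\bar m+1)$, $0\le j\le\bar m$. We then work with a fixed Borel representative of $f$.

Let $\|\cdot\|_*$ denote the $L^\tau$-norm in $(x,\xi)$. In both cases $\|T^\xi g\|_*\lesssim\|g\|_\tau$. For $\tau<1$ this holds because the Lagrange polynomials are bounded uniformly in $\xi$, and the nodes sweep out $(0,1)$.

Let $T_l$ apply the rescaled operator $T^\xi$ on each $b$-adic interval of length $b^{-l}$, and put $T_{-1}=0$. Since $T^\xi$ reproduces $\mathbb P_{\bar m}$, (A.1) gives
$$
\|T_lg\|_*\lesssim\|g\|_\tau,\qquad
\|g-T_lg\|_*^\tau\lesssim b^l\int_0^{b^{-l}}\|\Delta_hg\|_\tau^\tau\,dh .
$$

Use a separate parameter $\xi_\nu$ for each variable, and set
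$$
T_{\mathbf l}=\bigotimes_\nu T_{l_\nu},\qquad f_{\mathbf l}=\bigotimes_\nu(T_{l_\nu}-T_{l_\nu-1})f .
$$
Operators in one variable commute with operators and differences in the others. Applying the univariate bounds one variable at a time, with Fubini's theorem, gives
$$
\|f-T_{\mathbf l}f\|_*\lesssim\sum_\nu\omega_{(l_\nu+1)\mathbf u_\nu}(f),\qquad
\|f_{\mathbf l}\|_*\lesssim\omega_{\mathbf l}(f).\tag{B.1}
$$
For $\tau=\infty$, the function $f$ is continuous and the same argument works with suprema.

(i) For each $J$, choose $\xi$ with $\|f-T_{\mathbf l(J)}f\|_\tau\le\|f-T_{\mathbf l(J)}f\|_*$, and put $P_J=T_{\mathbf l(J)}f$. By (5.2), each sequence $J\mapsto l_\nu(J)$ takes any value only boundedly often. The $\ell^q$-bound now follows from (5.2) and (B.1). Set $f_1=P_1$ and $f_J=P_J-P_{J-1}$ for $J\ge2$.

(ii) The sum of the $f_{\mathbf l}$ over $\max_\nu l_\nu\le k$ is $T_{(k,\dots,k)}f$. For $\tau\ge1$, the claim follows directly from (B.1). For $\tau<1$, the quantity
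$$
\sum_{\mathbf l}(1+|\mathbf l|)^{-D-1}b^{\sigma\tau|\mathbf l|}\|f_{\mathbf l}\|_\tau^\tau+\sum_{k\ge0}\|f-T_{(k,\dots,k)}f\|_\tau^\tau
$$
has bounded integral over $\xi$. Fix a value of $\xi$ at which it does not exceed this integral.

(iii) Put $t=\min\{\tau,2\}$, and consider one variable first. Let $d_j$ be the difference of the conditional expectations onto the $b$-adic partitions of levels $j$ and $j-1$, with $d_0$ the mean. Burkholder's inequality [10] gives, for any finite family $(v_j)$,
$$
\Big\|\sum_jd_jv_j\Big\|_\tau\lesssim\Big\|\Big(\sum_j|d_jv_j|^2\Big)^{1/2}\Big\|_\tau\le\Big(\sum_j\|d_jv_j\|_\tau^t\Big)^{1/t}.
$$

Let $g_l$ be in the range of $T_l-T_{l-1}$. By orthogonality, $d_jg_l=0$ for $j<l$. Since $g_l$ is piecewise polynomial at level $l$, we have $\|d_{l+i}g_l\|_\tau\lesssim b^{-i}\|g_l\|_\tau$ for $i\ge0$. Apply the last display for each $i$ and sum over $i$. This gives
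$$
\Big\|\sum_lg_l\Big\|_\tau\lesssim\Big(\sum_l\|g_l\|_\tau^t\Big)^{1/t}.
$$

Iterate over the variables, using Minkowski's inequality in $L^{\tau/t}$. Together with (B.1) and Hölder's inequality, we obtain
$$
\Big\|\sum_{|\mathbf l|>K}f_{\mathbf l}\Big\|_\tau\lesssim\Big(\sum_{|\mathbf l|>K}\omega_{\mathbf l}(f)^t\Big)^{1/t}\lesssim b^{-\sigma K}K^{(D-1)(1/t-1/q)_+}.\qquad∎
$$

*Proof of Lemma 5.8.* Extend $F_{\mathbf l,c}$ by zero to $\mathbb R^D$. We first show that
$$
\omega_{\mathbf k}(F_{\mathbf l,c})\lesssim N^{-1/\tau}\|c\|_\tau\prod_\nu b^{-(\bar m+1)(k_\nu-l_\nu)_+}.\tag{B.2}
$$
In the variables with $k_\nu>l_\nu$, the steps satisfy $h_\nu\le b^{-l_\nu}$. The mixed difference of one bump in these variables is bounded by a constant times the product in (B.2). It is supported in a fixed dilate of the corresponding box, and these dilates have bounded overlap. Differences in the remaining variables are bounded operators on $L^\tau$. This proves (B.2).

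In the anisotropic case, the claim follows from (B.2), (5.2) and $0<\alpha_\nu<\bar m+1$.

In the mixed case, put $\varepsilon=\min\{\sigma,\bar m+1-\sigma\}>0$. Then (B.2) gives
$$
b^{\sigma|\mathbf k|}\omega_{\mathbf k}(F_{\mathbf l,c})\lesssim N^{\sigma-1/\tau}\|c\|_\tau\,b^{-\varepsilon\sum_\nu|k_\nu-l_\nu|}.
$$
Taking the $\ell^q$-norm in $\mathbf k$ proves the first claim. For the second, sum over $\mathbf l\in\Lambda$ and apply Young's convolution inequality on $\mathbb Z^D$. ∎
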